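\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IR}{\mathbb R}
\newcommand{\bE}{\mathbf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\MF}{\mathcal M_F(\IR^d)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hU}{\widehat U}

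\title{\large\bf The scaling limits of a rare type in the\\ spatial Lambda-Fleming-Viot process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chetwynd-Diggle and Etheridge found two families of scalings under which a rare
neutral type in the spatial Lambda-Fleming-Viot process (SLFV) converges to
superBrownian motion. Here we determine all the limits that can arise. The
dimension and the joint distribution of radii and impacts are arbitrary. We ask
only that a single ancestral lineage converge to a L\'evy process that is not
compound Poisson. Along subsequences, the rare type then either disappears
instantaneously or converges to a superprocess, possibly with non-local
branching, that is subject to a Poisson process of catastrophes. We give
necessary and sufficient conditions for each outcome, and show that every
process in this class occurs and that compound Poisson motion has to be
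excluded. No sparsity condition is needed. In particular, superBrownian motion
with stable branching can be obtained from a single SLFV with constant impact.

\medskip
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60F17, 60J68, 60J80.
Secondary: 60G51, 60G57, 60K37, 92D10.
\end{abstract}

\tableofcontents

\section{Background}

The purpose of this paper is to describe all the ways in which a rare neutral
mutation can evolve, on large scales, in a population governed by the spatial
Lambda-Fleming-Viot process (SLFV). In this model, due to \citet{E08} and
\citet{BEV10}, reproduction takes place in events. In each of them a proportion
$u$ (the impact) of the population in a ball of radius $r$ is replaced by the
offspring of one parent. The joint distribution of $r$ and $u$ is a free
parameter, and one would like to know how the fate of a mutation depends on it.

Without space, a rare type is approximately a branching process. The
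Wright-Fisher model leads to Feller's diffusion, and Lambda-Fleming-Viot
processes lead to continuous state branching processes with jumps
\citep{BLG06}. For Galton-Watson processes there is a complete theory:
\citet{G74} gave necessary and sufficient conditions for convergence, of the
kind familiar from triangular arrays of independent random variables. We are
looking for a result of that kind for the SLFV.

In space, the approximation is more delicate, because relatives stay close to
one another and compete. \citet{CDP00} showed that sparse voter models converge
to superBrownian motion. \citet{BCLG01} treated the descendants of a single
voter, and \citet{H11} obtained stable spatial motion from kernels with heavy
tails. For the SLFV the basic work is that of \citet{CDE18}. Their Theorem~2.6
takes events of one fixed radius and produces finite variance superBrownian
motion. Their Theorem~2.7 takes a truncated power law of radii, with impact a
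power of the radius, and produces stable branching. In both, impacts tend to
zero, and they must do so fast enough for a `sparsity' condition to hold.
\citet{CP20} extended the first theorem to constant impact in $d\geq2$, using
only the one and two lineage duals; the branching rate then involves the
probability that two lineages avoid coalescence. They did not consider variable
radii. Versions with selection in a random environment are in \citet{CDK19} and
\citet{KR20}.

We allow an arbitrary sequence of SLFVs, subject to one assumption on the motion
of a single lineage, and we classify the limits. Besides superBrownian motions
with general branching mechanisms, the list contains superprocesses with L\'evy
motion and with non-local branching in the sense of \citet{DGL02}. It also
contains processes that do not have the branching property at all: events that
are both large and strong survive in the limit as catastrophes. These processes
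are spatial counterparts of the branching processes with catastrophes of
\citet{BPS13} and \citet{BS15}. There is nothing else. Moreover the genealogy of
the SLFV enters the limit through just one number, the coefficient of the
quadratic term in the branching mechanism. All the other parameters can be read
off from the intensity of events.

The proof rests on the observation that every jump of the rare population has a
single sign, so that all fluctuations are dominated by those of the total mass,
which is a non-negative martingale. This shows, for any SLFV, that mass cannot
concentrate. Small events are then averaged by the perturbed test function
method \citep{K73}, with a perturbation built from two lineages and estimated by
the Fourier splitting of \citet{N58}.

Section~\ref{s:results} contains the definitions, the results and an informal
explanation. In Section~\ref{s:mg} we write down the generator and derive a
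priori bounds. We compute the limiting Laplace functional in
Section~\ref{s:limit} and prove tightness in Section~\ref{s:tight}, postponing
two lemmas about pairs of lineages to Section~\ref{s:two}. The proofs are
completed in Section~\ref{s:conv}.

\section{Definitions and statement of results}\label{s:results}

We write $B_r(c)$ for the closed ball of radius $r$ about $c\in\IR^d$, $|B|$ for
the volume of $B$ and $\bar f_B$ for the average of $f$ over $B$. Set
$S_rf(x)=\bar f_{B_r(x)}$ and $S_0f=f$. The variables $U,U'$ are independent and
uniform on $B_1(0)$, with characteristic function $\hU$. Note that
$1-\hU(\theta)^2$ is comparable to $|\theta|^2\wedge1$ and equals
$|\theta|^2/(d+2)+\cO(|\theta|^4)$, and that
$\|S_r^2f-f\|\leq C(r^2\wedge1)\|f\|_{C^2}$, where $\|\cdot\|$ is the supremum
norm. The space $\MF$ of finite measures carries the weak topology, and
$\cD=\{\phi\in C_b^\infty(\IR^d):\inf\phi>0\}$.

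An \emph{event} is a triple $e=(c,r,u)\in\IR^d\times(0,\infty)\times(0,1]$, and
$B$ always stands for its ball $B_r(c)$. To a finite measure $\Lambda$ on
$(0,\infty)\times(0,1]$ we associate the intensity
\[
n_\Lambda(\mathrm de)=\frac{\mathrm dc\,\Lambda(\mathrm dr,\mathrm du)}{u|B_r|}.
\]
For a set $W$ of events and $\mu\in\MF$,
\begin{equation}\label{window}
\int_{W^c}u\,\mu(B)\,n_\Lambda(\mathrm de)
=\iint\IP\big[(x+rU,r,u)\notin W\big]\,\mu(\mathrm dx)\Lambda(\mathrm dr,\mathrm du).
\end{equation}
We shall use this with $W_R=\{|c|\leq R,\ 1/R\leq r\leq R,\ u\geq1/R\}$.

\subsection{Superprocesses with catastrophes}

\begin{defn}[Characteristics]
A set of \emph{characteristics} $(a,b,\nu,\chi)$ consists of constants
$a,b\geq0$, a measure $\nu(\mathrm dr,\mathrm dm)$ on
$([0,\infty)\times[0,\infty])\setminus\{(0,0)\}$ with
$\int(r^2\wedge1+m\wedge1)\dd\nu<\infty$, and a finite measure
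$\chi(\mathrm dr,\mathrm du)$ on $(0,\infty)\times(0,1]$. Its \emph{exponent} is
\[
\frac a2|\theta|^2+\int\big(1-\hU(r\theta)^2\big)\dd\nu
+\int\big(1-\hU(r\theta)^2\big)\dd\chi .
\]
\end{defn}

For $v\geq0$ let $j_m(v)=(1-e^{-mv})/m$, with $j_0(v)=v$ and $j_\infty(v)=0$,
and let $g_m(v)=v-j_m(v)$. Define
\[
Lf=\frac a2\Delta f+\int(S_r^2f-f)\dd\nu,\qquad
\psi(f)=\frac b2f^2+\int S_r\big[g_m(S_rf)\big]\dd\nu ,
\]
and let $P_t$ be the semigroup of the L\'evy process with generator $L$. The
following lemma is proved in Section~\ref{s:cumulant}.

\begin{lemma}\label{l:V}
For each bounded Borel $\phi\geq0$, the equation
\begin{equation}\label{cumulant}
V_t\phi=P_t\phi-\int_0^tP_{t-s}\psi(V_s\phi)\dd s
\end{equation}
has a unique non-negative solution that is bounded on compact time intervals.
It is non-decreasing in $\phi$, and $|V_t\phi-V_t\phi'|\leq P_t|\phi-\phi'|$. If
$\phi\in\cD$ then, on compact time intervals, $V_t\phi$ is bounded away from
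zero and bounded in every $C^k_b$, and
$\partial_tV_t\phi=LV_t\phi-\psi(V_t\phi)$.
\end{lemma}

For a finite set $E$ of events $(c_i,r_i,u_i)$, with balls $B_i$, occurring at
times $0<t_1<\dots<t_k<t$, put $\ell_i=1-u_i\ind_{B_i}$ and
\begin{equation}\label{VE}
V^E_t\phi=V_{t_1}\big(\ell_1V_{t_2-t_1}(\ell_2\cdots\ell_kV_{t-t_k}\phi)\big).
\end{equation}
By Lemma~\ref{l:V}, adding an event at time $s$ lowers this function, by at most
$\|\phi\|uP_s\ind_B$. Now let $\cE$ be a Poisson process with intensity
$\mathrm dt\otimes n_\chi$, write $\bE$ for the expectation over $\cE$, and let
$V_t^\cE\phi$ be the infimum of $V^E_t\phi$ over finite sets $E$ of points of
$\cE$ with times in $(0,t)$. If $\cE_W$ is the part of $\cE$ with events in $W$,
then
\begin{equation}\label{tail}
0\leq\bE\la\mu,V_t^{\cE_W}\phi-V_t^\cE\phi\ra
\leq\|\phi\|\int_0^t\int_{W^c}u\la\mu,P_s\ind_B\ra\,n_\chi(\mathrm de)\dd s .
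\end{equation}
By \eqref{window}, the inner integral for $W=W_R$ tends to zero as $R\to\infty$,
uniformly for bounded $s$.

\begin{defn}[Superprocess with catastrophes]\label{d:limit}
The \emph{$(a,b,\nu,\chi)$-process} is the c\`adl\`ag $\MF$-valued Markov
process such that, for all bounded uniformly continuous $\phi\geq0$,
\[
\IE_\mu\big[e^{-\la X_t,\phi\ra}\big]=\bE\big[e^{-\la\mu,V^\cE_t\phi\ra}\big].
\]
\end{defn}

Its existence, whenever the exponent is unbounded, is part of what we prove. If
$\chi=0$ and $\nu$ is carried by $\{r=0\}$, it is superBrownian motion with a
general critical or subcritical branching mechanism. The part of $\nu$ on
$\{m=0\}$ contributes jumps to the spatial motion, and the part on
$\{m=\infty\}$ kills. The part on $\{r>0,\,0<m<\infty\}$ is non-local branching,
in which a parent spreads mass $m$ over a ball of radius $r$ that contains it.
At each point of $\cE$, a proportion $u$ of the mass in $B$ is destroyed.

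\subsection{The spatial Lambda-Fleming-Viot process}

We absorb the scaling of space and time into the parameters. Let $\Lambda_N$ be
a finite measure on $(0,\infty)\times(0,1]$, and let $K=K(N)\to\infty$ be the
population density.

\begin{defn}[SLFV]
Let $w^N_0:\IR^d\to[0,1]$ be integrable, and let events fall according to a
Poisson process with intensity $\mathrm dt\otimes n_{\Lambda_N}$. At an event,
$w=w^N_{t-}$ is replaced by $w+u\ind_B(I-w)$, where the parental type $I$ is $1$
with probability $p=\bar w_B$ and $0$ otherwise. The rare population is
$X^N_t=Kw^N_t$, regarded also as a measure, and its total mass is
$Y^N_t=\la X_t^N,\ind\ra$.
\end{defn}

Finiteness of $\Lambda_N$ is the usual condition for existence
\citep{BEV10,VW15}. The \emph{mass} of an event is
\[
m=m_N(r,u)=Ku|B_r| .
\]

Ancestral lineages are driven by the same events. Each lineage in $B$ is marked
independently with probability $u$, and the marked lineages merge at a uniformly
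chosen point of $B$. Thus $\Lambda_N(\mathrm dr,\mathrm du)$ is the rate at
which a given lineage is marked by events of radius $r$ and impact $u$. A single
lineage is a random walk with generator and characteristic exponent
\[
L_Nf=\int(S_r^2f-f)\dd\Lambda_N,\qquad
\Psi_N(\theta)=\int\big(1-\hU(r\theta)^2\big)\dd\Lambda_N .
\]

\begin{assumption}\label{a:L}
$\Psi_N$ converges pointwise to a continuous, unbounded function $\Psi$.
\end{assumption}

This says that a lineage converges to a L\'evy process that is not compound
Poisson (the constant process counts as compound Poisson). Since
$\Psi_N(\theta)$ is comparable to $\int(r^2|\theta|^2\wedge1)\dd\Lambda_N$, it
implies that
\begin{equation}\label{Lcons}
\sup_N\int(r^2\wedge1)\dd\Lambda_N<\infty,\qquad
\lim_{R\to\infty}\sup_N\int\Big(\frac{r^2}{R^2}\wedge1\Big)\dd\Lambda_N=0,
\end{equation}
and that $\liminf_N\inf_{|\theta|>R}\Psi_N(\theta)\to\infty$ as $R\to\infty$.
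The L\'evy triplets converge \citep[Theorem~VII.2.9]{JS03}, so $L_Nf$ converges
to the limiting generator applied to $f$, uniformly in space and over bounded
subsets of $C_b^3$.

Finally, retain only the events with $m\leq\eps$, start two lineages at
separation $y$, and let $\tau$ be the time at which they coalesce. Define
\begin{equation}\label{bN}
h(y)=h_{N,\eps}(y)=\IE_y[e^{-\tau}],\qquad b_N(\eps)=K\int_{\IR^d}h(y)\dd y .
\end{equation}
This is the mean mass of the relatives of a given individual, traced back for an
exponential time. A variational formula for it is given in \eqref{variational}.
It is always at most $\int_{m\leq\eps}m\dd\Lambda_N$.

\subsection{Main results}

We say that $X^N$ \emph{converges to} the $(a,b,\nu,\chi)$-process if, whenever
$X_0^N\to X_0$ in $\MF$, it converges in law in the Skorokhod space
$D([0,\infty),\MF)$ to that process started from $X_0$. Since $K\to\infty$,
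every $X_0\in\MF$ is the limit of some sequence of initial conditions. Write
$\chi^\sharp$ for the image of $\chi$ under $(r,u)\mapsto(r,\infty)$.

\begin{thm}[Criterion for convergence]\label{t:crit}
Let $d\geq1$, let Assumption~\ref{a:L} hold, and let $(a,b,\nu,\chi)$ be
characteristics with exponent $\Psi$. Then $X^N$ converges to the
$(a,b,\nu,\chi)$-process if and only if
\begin{enumerate}
\item[\rm(C1)] $\Lambda_N\to\chi$ vaguely on $(0,\infty)\times(0,1]$;
\item[\rm(C2)] for each $\eps>0$ with $\nu(m=\eps)=0$, the image of $\Lambda_N$
under $(r,u)\mapsto(r,m)$, restricted to $\{m>\eps\}$, converges weakly on
$[0,\infty)\times[\eps,\infty]$ to the restriction of $\nu+\chi^\sharp$;
\item[\rm(C3)] $\lim_{\eps\downarrow0}\limsup_{N\to\infty}|b_N(\eps)-b|=0$.
\end{enumerate}
When these conditions hold, if $Y_0^N\to y\in[0,\infty)$ and
$X_0^N/Y_0^N\to\mu$, then for $t>0$ and bounded uniformly continuous
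$\phi\geq0$,
\begin{equation}\label{mutant}
\frac1{Y_0^N}\,\IE\big[1-e^{-\la X^N_t,\phi\ra}\big]\longrightarrow
\bE\big[j_y\big(\la\mu,V_t^\cE\phi\ra\big)\big].
\end{equation}
\end{thm}

The case $y=0$ of \eqref{mutant} describes the descendants of a single new
mutation, however small its initial mass. For instance, if $b>0$, $\chi=0$ and
$\nu(m>0)=0$, then $V_t\lambda=\lambda/(1+b\lambda t/2)$ for constant $\lambda$,
and so $\IP[Y_t^N>x]\sim Y_0^N\frac2{bt}e^{-2x/(bt)}$ for $x>0$.

\begin{thm}[Classification of limits]\label{t:class}
Let $d\geq1$ and $s_N=b_N(1)+\Lambda_N(m>1)$.
\begin{enumerate}
\item If Assumption~\ref{a:L} holds and $s_N\to\infty$, the rare type disappears
instantaneously: for each $t>0$, $\IE[Y^N_t\wedge1]=o(1)\,Y_0^N$, uniformly in
the initial condition.
\item If Assumption~\ref{a:L} holds and $s_N$ is bounded, every subsequence has
a further subsequence along which $X^N$ converges to an
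$(a,b,\nu,\chi)$-process with exponent $\Psi$.
\item Every set of characteristics with unbounded exponent arises as the limit
of some sequence $(K,\Lambda_N)$ satisfying Assumption~\ref{a:L}.
\end{enumerate}
\end{thm}

\begin{remark}[On Assumption~\ref{a:L}]\label{r:L}
If the limit is critical, that is $\chi=0$ and $\nu(m=\infty)=0$, then
convergence of $X^N$ forces $\Psi_N$ to converge to its exponent. For critical
limits with unbounded exponent, Theorem~\ref{t:crit} is therefore an
unconditional criterion, with $\Psi_N\to\Psi$ as a fourth condition. On the
other hand, Theorem~\ref{t:class} is false if $\Psi$ is allowed to be bounded:
there can be limits whose law is not determined by their initial state. Both
claims are proved in Section~\ref{s:examples}. We do not classify the limits in
the compound Poisson case.
\end{remark}

Now consider the variable radius model of \citet{CDE18}. Events have radius
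$r/M$ and impact $r^{-\gamma}/J$, where $J^{-1/\gamma}<r<1$, and fall with
intensity $NM^d\,\mathrm dt\,\mathrm dc\,r^\alpha\mathrm dr$.

\begin{corollary}[Variable radius case]\label{c:CDE}
Let $\beta\in(0,1)$, $\gamma>d$ and $\alpha+1=(1+\beta)(\gamma-d)$. Suppose that
$M,J,K\to\infty$ and that, for some $C_1,C_2\in(0,\infty)$,
\[
\frac N{JM^2}\to C_1,\qquad\frac NJ\Big(\frac K{JM^d}\Big)^\beta\to C_2 .
\]
Then $X^N$ converges to superBrownian motion with $L=\frac a2\Delta$ and
$\psi(v)=\kappa v^{1+\beta}$, where
\[
a=\frac{2C_1|B_1|}{(d+2)(2+\beta(\gamma-d))},\qquad
\kappa=\frac{C_2|B_1|^{1+\beta}\,\Gamma(1-\beta)}{\beta(1+\beta)(\gamma-d)},
\]
if and only if $J^{(\gamma-d)/\gamma}M^{-2/\beta}\to\infty$.
\end{corollary}

Thus, among the hypotheses of their Theorem~2.7, the bound
$\gamma-d<1/(1-\beta)$, the requirement $\gamma>2$ in $d=1$, the sparsity
condition and the compact support of the initial conditions can all be dropped,
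while their Condition~5 is necessary. (The factor $|B_1|^{1+\beta}$ appears in
their derivation, though not in the constant stated in the arXiv version.) Their
fixed radius theorem is recovered in Section~\ref{s:examples}.

Stable branching does not in fact require impacts to vanish, or the model to
change with $N$.

\begin{corollary}[One fixed SLFV]\label{c:fixed}
Let $\Lambda$ be a finite measure with $\int r^2\dd\Lambda<\infty$, for which
$\Lambda(u|B_r|>x)$ is regularly varying at infinity with index
$-\beta\in(-1,0)$. Speed up time by $N^2$, shrink space by $N$, and take
$K=N^d/x_N$, where $N^2\Lambda(u|B_r|>x_N)\to1$. Then $K\to\infty$, and $X^N$
converges to superBrownian motion with
\[
a=\frac2{d+2}\int r^2\dd\Lambda,\qquad
\psi(v)=\frac{\Gamma(1-\beta)}{1+\beta}\,v^{1+\beta}.
\]
\end{corollary}

For example, the impact may be any constant in $(0,1]$ and the radii may have
density $r^{-\alpha-1}\ind_{\{r\geq1\}}$ under $\Lambda$, with $2<\alpha<d$.
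Then $\beta=\alpha/d$.

\begin{example}\label{ex}
\begin{enumerate}
\item Let the radii have density $r^{-\alpha-1}\ind_{\{r\geq1\}}$ under
$\Lambda$, with $0<\alpha<2$, and let the impact be $u_0r^{-\gamma}$. Speed up
time by $N^\alpha$ and shrink space by $N$. If $\gamma=0$, which is the heavy
tailed model of \citet{BEV13}, the rare type disappears instantaneously for
every choice of $K\to\infty$. If $0<\gamma<d-\alpha$ and $K=N^\gamma$, the limit
has $a=b=0$, $\chi=0$, and the purely non-local branching measure
$\nu(\mathrm dr,\mathrm dm)=r^{-\alpha-1}\mathrm dr\,
\delta_{u_0|B_1|r^{d-\gamma}}(\mathrm dm)$.
\item Add a fixed atom $\delta_{(r,u)}$ to $\Lambda_N$ in either corollary. The
limit is then superBrownian motion with catastrophes, $\chi=\delta_{(r,u)}$.
\end{enumerate}
\end{example}

\subsection{Heuristics}

Nothing in this subsection is used in the proofs. An event changes the total
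mass by $m(I-p)$. If $p$ is small, this is a birth of mass $m$ with probability
$p$, together with a small deterministic loss, just as in a branching process.
We must therefore understand when $p$ is small.

Suppose first that $m>\eps$. The ball then has room for mass at least $\eps$. If
$p$ is not small, a macroscopic amount of mass lies in a region of volume
$\cO(1/K)$, which in the limit is an atom. But lineages disperse, so an atom
could persist only if the total mass fluctuated violently, and a non-negative
martingale cannot do that for long. Events of large mass should thus pass to the
limit unchanged, which is (C2).

There is one exception. If $r$ and $u$ are both of order one, then
$m\to\infty$. The rare type is then almost never the parent, but it still loses
a proportion $u$ of its mass in $B$, all at once. These events are the
catastrophes of (C1).

Events with $m\to0$ contribute variance $m^2p(1-p)$. Here $p$ need not be small,
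because a tiny ball can be filled by close relatives. The factor $1-p$ discounts
the naive branching rate $\int m\dd\Lambda_N$ by the probability that two
siblings fail to coalesce, and what remains is $b_N$. The sparsity conditions of
\citet{CDE18} make this discount negligible. In the regime of \citet{CP20} it is
their escape probability.

\section{Martingale characterisation and a priori bounds}\label{s:mg}

We drop the superscript $N$ and write $n=n_{\Lambda_N}$. At an event,
\[
\Delta X=Ku\ind_B(I-w),\qquad\Delta Y=m(I-p),\qquad mp=uX(B).
\]
Since $\Delta X$ has constant sign, $\|\Delta X\|_1=|\Delta Y|$. By Fubini's
theorem, for $f\geq0$,
\begin{equation}\label{fubini}
\int f(r,u)\,mp\,n(\mathrm de)=Y\int f\dd\Lambda_N .
\end{equation}
As $\IE_I|\Delta Y|\leq2mp$, where $\IE_I$ averages over the parental type, $X$
has integrable variation in $L^1(\IR^d)$ and is the sum of its jumps. Let
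\[
\cG F(X)=\int\IE_I\big[F(X+\Delta X)-F(X)\big]\,n(\mathrm de),\qquad
\sigma_A=\inf\{t:Y_t>A\}.
\]
Suppose that $F_s(X)$ is $C^1$ in $s$, and that $|\Delta F_s|\leq C|\Delta Y|$
and $|\partial_sF_s|\leq C$ whenever $Y\leq A$. Then
$F_t(X_t)-\int_0^t(\partial_s+\cG)F_s(X_s)\dd s$, stopped at $\sigma_A$, is a
martingale. A direct calculation gives $\cG\la X,\phi\ra=\la X,L_N\phi\ra$. In
particular $\IE[X_t]/Y_0$ is the law of a lineage started from $X_0/Y_0$, the
total mass $Y$ is a martingale, and
\begin{equation}\label{doob}
\IP[\sigma_A<\infty]\leq Y_0/A .
\end{equation}

Attach an independent uniform variable $\zeta$ to each event and take
$I=\ind_{\{\zeta\leq p\}}$. This couples processes driven by different sets of
events.

\begin{lemma}\label{l:couple}
Let $X'$ start from $X_0$ and use only the events in a set $E$. Then
\[
\IE\|X_t-X'_t\|_1\leq2\int_0^t\int_{E^c}u\,\IE[X_s(B)]\,n(\mathrm de)\dd s .
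\]
\end{lemma}

\begin{proof}
At an event in $E$, the mean increase in $\|X-X'\|_1$ is at most
$-u\int_B|X-X'|+m|p-p'|\leq0$. At any other event it is at most
$\IE_I|\Delta Y|\leq2uX(B)$.
\end{proof}

Put $\omega(x)=x^2\wedge|x|$. We measure fluctuation and concentration by
\[
q(X)=\int\IE_I[\omega(\Delta Y)]\,n(\mathrm de),\qquad
D_\eta(X)=\iint\ind_{\{|x-y|\leq\eta\}}X(\mathrm dx)X(\mathrm dy).
\]

\begin{lemma}\label{l:apriori}
For any $K$, $\Lambda_N$ and initial condition,
\begin{equation}\label{activity}
\IE\int_0^{\sigma_A}q(X_s)\dd s\leq3e^AY_0 .
\end{equation}
Under Assumption~\ref{a:L}, for all $A$ and $T$,
\begin{equation}\label{noatoms}
\lim_{\eta\downarrow0}\limsup_{N\to\infty}\sup_{X_0\neq0}\frac1{Y_0}\,
\IE\int_0^{T\wedge\sigma_A}D_\eta(X_s)\dd s=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $e^{-x}-1+x\geq\omega(x)/3$ and $\cG Y=0$, we have
$\cG(1-e^{-Y})\leq-e^{-A}q/3$ for $Y\leq A$. This gives \eqref{activity}.

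Let $Z^\theta=\int e^{i\theta\cdot x}X(\mathrm dx)$, so that
$\cG Z^\theta=-\Psi_N(\theta)Z^\theta$ and $|\Delta Z^\theta|\leq|\Delta Y|$.
The function $f(z)=\sqrt{1+|z|^2}-1$ has gradient and Hessian bounded by one, so
the remainder in its first order Taylor expansion is at most
$2\omega(|\Delta z|)$. For $Y\leq A$ it follows that
\[
\cG f(Z^\theta)\leq-\Psi_N(\theta)\frac{|Z^\theta|^2}{\sqrt{1+A^2}}+2q(X).
\]
Integrate, using $0\leq f(z)\leq|z|$ and \eqref{activity}. Together with the
trivial bound $|Z^\theta|^2\leq AY$, this yields
\[
\IE\int_0^{T\wedge\sigma_A}|Z^\theta_s|^2\dd s
\leq C_{A,T}\,Y_0\big(1\wedge\Psi_N(\theta)^{-1}\big).
\]
Let $\Theta$ be a standard Gaussian vector. Bounding $\ind_{\{|x|\leq\eta\}}$ by
$e^{1/2}e^{-|x|^2/2\eta^2}$ shows that $D_\eta(X)$ is at most $e^{1/2}$ times
the average of $|Z^{\Theta/\eta}|^2$ over $\Theta$. The $\limsup$ in
\eqref{noatoms} is thus at most $C\,\IE[1\wedge\Psi(\Theta/\eta)^{-1}]$, which
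tends to zero with $\eta$.
\end{proof}

\section{Identifying the limit}\label{s:limit}

\subsection{The cumulant equation}\label{s:cumulant}

\begin{proof}[Proof of Lemma~\ref{l:V}]
Since $0\leq g_m'(v)\leq(1+v)(m\wedge1)$, the map $\psi$ is Lipschitz on bounded
sets of non-negative functions. Uniqueness follows from Gronwall's inequality.

Suppose first that $b=0$ and $\nu(m>0)<\infty$. Then $L-\int_{m>0}S_r^2\dd\nu$
generates a sub-Markov semigroup $P'_t$, and \eqref{cumulant} is equivalent to
\[
v_t=P'_t\phi+\int_0^tP'_{t-s}\int_{m>0}S_r\big[j_m(S_rv_s)\big]\dd\nu\dd s .
\]
Each $j_m$ is non-decreasing and $1$-Lipschitz, with $j_m(0)=0$. Picard
iteration therefore gives a non-negative solution that is monotone in $\phi$.
The difference of two solutions is dominated by the solution of the equation
with $j_m$ replaced by the identity and initial value $|\phi-\phi'|$, which is
$P_t|\phi-\phi'|$.

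In general, keep $L$ fixed, and in $\psi$ replace $(b,\nu)$ by
$(0,\ \nu|_{\{m>\eps\}}+\eps^{-1}b\,\delta_{(0,\eps)})$. The resulting equation
is of the type just treated. As $\eps\to0$, these nonlinearities converge to
$\psi$ uniformly on bounded sets, with uniform Lipschitz constants. By
Gronwall's inequality the solutions converge uniformly, and the limit has the
stated properties.

If $\phi\in\cD$, then $V_t\phi\geq V_t(\inf\phi)$. The latter solves an ordinary
differential equation $\dot y=-\psi(y)\geq-Cy$, and so is positive. On compact
subsets of $(0,\infty)$, each derivative of $g_m$ is $\cO(m\wedge1)$. Hence
$\psi$ is locally Lipschitz on $\{f\in C_b^k:\inf f>0\}$, and \eqref{cumulant}
can be solved locally in $C^k_b$. Derivatives of order $k$ enter the
differentiated equation linearly, so induction on $k$ and Gronwall's inequality
bound them on compact time intervals. We may then differentiate
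\eqref{cumulant} in $t$.
\end{proof}

\subsection{Large and small events}

Fix $A\geq1$ and $\eps\in(0,1]$, and call an event \emph{small} if $m\leq\eps$
and \emph{large} otherwise. Let $v$ range over a subset of $\cD$ that is bounded
in $C^3_b$ and bounded away from zero. Throughout this subsection $Y\leq A$,
Assumption~\ref{a:L} holds, and the constants implied by $\cO$ do not depend on
$N$, $\eps$ or $X$. With $F(X)=e^{-\la X,v\ra}$ and $\Delta=\la\Delta X,v\ra$,
\begin{equation}\label{GF}
\frac{\cG F}F=-\la X,L_Nv\ra+\int\IE_I\big[e^{-\Delta}-1+\Delta\big]\,n(\mathrm de).
\end{equation}

For large events, write $\Delta=m\bar v_BI-z$, where $z=u\la X,v\ind_B\ra$
satisfies $0\leq z\leq\|v\|\,(mp\wedge A)$. The integrand in \eqref{GF} equals
\[
mp\,g_m(\bar v_B)+(e^z-1-z)-p(1-e^{-m\bar v_B})(e^z-1)
=mp\,g_m(\bar v_B)+\cO(m^2p^2).
\]
Since $m^2p^2=u^2X(B)^2$ and $\int X(B)^2\dd c\leq|B_r|D_{2r}(X)$, the large
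events contribute
\begin{equation}\label{large}
\Big\la X,\int_{m>\eps}S_r\big[g_m(S_rv)\big]\dd\Lambda_N\Big\ra
+\cO\Big(\int_{m>\eps}u\,D_{2r}(X)\dd\Lambda_N\Big).
\end{equation}

For small events, $\Delta$ is $\Delta Y$ times a weighted average of $v$ over
$B$, and $|\Delta Y|\leq\eps$. Hence
\[
e^{-\Delta}-1+\Delta=\tfrac12(\Delta Y)^2\big(\overline{(v^2)}_B+\cO(\eps+r\wedge1)\big).
\]
The events with $r\leq\eps^{1/3}$ give a total error $\cO(\eps^{1/3}q)$. For the
others we use $\IE_I(\Delta Y)^2\leq\eps mp$, together with \eqref{fubini} and
$\Lambda_N(r>\eps^{1/3})=\cO(\eps^{-2/3})$, to obtain $\cO(\eps^{1/3}Y)$. The
small events therefore contribute
\begin{equation}\label{small}
\tfrac12Q(v^2)+\cO\big(\eps^{1/3}(q+Y)\big),\qquad\text{where }
Q(f)=\int_{m\leq\eps}\bar f_B\,m^2p(1-p)\,n(\mathrm de).
\end{equation}

To replace $Q(f)$ by $b\la X,f\ra$ we need two lemmas, which are proved in
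Section~\ref{s:two}. Let $k(y)=\int_{m\leq\eps}u^2\ind_B(0)\ind_B(y)\,n(\mathrm de)$
be the rate at which small events merge lineages at separation $y$. Let
$\Psi_N^\eps$ be the part of $\Psi_N$ that is due to small events, and set
$\delta_N=1\wedge(\sqrt K\|h\|_2)$, with $h$ as in \eqref{bN}.

\begin{lemma}\label{l:b}
\begin{enumerate}
\item $b_N(\eps)$ is non-decreasing in $\eps$, and
\begin{equation}\label{naive}
0\leq\int_{m\leq\eps}m\dd\Lambda_N-b_N(\eps)
\leq\frac K{(2\pi)^d}\int\frac{|\hat k(\theta)|^2}{1+\Psi^\eps_N(\theta)}\dd\theta .
\end{equation}
\item If Assumption~\ref{a:L} holds and $b_N(\eps)$ and $\Lambda_N(m>\eps)$ are
bounded, then $\delta_N\to0$, and
$\int_{\eps'<m\leq\eps}m\dd\Lambda_N\leq b_N(\eps)+o(1)$ for each
$\eps'\in(0,\eps)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:corr}
Let Assumption~\ref{a:L} hold, let $\Lambda_N(m>\eps)$ be bounded, and fix
$\lambda\geq1$. To each $f\in C_b^2$ one can associate, linearly, a functional
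$\Phi_f(X)$ and a function $R_Nf$ with the following properties.
\begin{enumerate}
\item $|\Phi_f(X)|\leq\delta_N\|f\|\,Y(1+Y)$ for all $X$.
\item Let $H=F\Phi_{v^2}$. There is a constant $C'$, independent of $N$, $v$ and
$X$, such that for $Y\leq A$ we have $|\Delta H|\leq C'\delta_N|\Delta Y|$ and
\[
\big|F\cdot\big(Q(v^2)-\la X,R_Nv^2\ra\big)-\cG H\big|\leq C'\delta_N(q+Y).
\]
\item $R_N\ind$ is a constant $b_N^\lambda$, with
$0\leq b_N^\lambda-b_N(\eps)\leq(\lambda-1)K\|h\|_2^2$, and
\[
\|R_Nf-b_N^\lambda f\|\leq C\|f\|_{C^2}\big(\eps+b_N^\lambda/\lambda\big),
\]
where $C$ does not depend on $N$, $\eps$ or $\lambda$.
\end{enumerate}
\end{lemma}

\subsection{The Laplace functional without catastrophes}

\begin{propn}\label{p:main}
Suppose that Assumption~\ref{a:L} and {\rm(C1)--(C3)} hold, with $\chi=0$. Then,
for every $T$ and every bounded uniformly continuous $\phi\geq0$,
\[
\sup_{t\leq T}\ \sup_{X_0\neq0}\ \frac1{Y_0}
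\Big|\IE\big[e^{-\la X_t,\phi\ra}\big]-e^{-\la X_0,V_t\phi\ra}\Big|\longrightarrow0 .
\]
\end{propn}

\begin{proof}
Replacing $\phi$ by $\phi'$ changes each of the two terms by at most
$Y_0\|\phi-\phi'\|$, so we may take $\phi\in\cD$. Fix $A,\lambda\geq1$, and
$\eps\leq1$ with $\nu(m=\eps)=0$ and $\limsup_Nb_N(\eps)\leq b+1$. By
Lemma~\ref{l:b}, $\delta_N\to0$. Define $F_s$ and $H_s$ from
$v=v_s=V_{t-s}\phi$. Then $\partial_sF_s=F_s\la X,Lv_s-\psi(v_s)\ra$. By
Lemma~\ref{l:corr}(1), and since $v_s$ is bounded below, both $H_s$ and
$\partial_sH_s$ are $\cO(\delta_NY)$ for all $X$.

We have $L_Nv\to Lv$ uniformly. The functions
$(r,m)\mapsto S_r[g_m(S_rv)](x)$ are uniformly bounded and equicontinuous on
$[0,\infty)\times[\eps,\infty]$. So by (C2) the integral in the first term of
\eqref{large} converges, uniformly in $x$ and $v$, to the same integral against
$\nu$. The part of $\psi(v)$ that comes from $\nu|_{\{m\leq\eps\}}$ is
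$\cO(\int_{m\leq\eps}m\dd\nu)$. Combining \eqref{GF}--\eqref{small} with
Lemma~\ref{l:corr}, we find that for $Y\leq A$,
\[
\big|(\partial_s+\cG)(F_s-\tfrac12H_s)\big|
\leq\big(C\rho+o(1)\big)(q+Y)+C\int_{m>\eps}u\,D_{2r}(X)\dd\Lambda_N ,
\]
where
\[
\rho=\eps^{1/3}+\limsup_N|b_N(\eps)-b|+\frac{b+1}\lambda+\int_{m\leq\eps}m\dd\nu .
\]
Here $C$ does not depend on $\eps$ or $\lambda$, and $o(1)$ is uniform in
$s\leq t\leq T$ and in $X$. For any $\eta>0$, the last integral in the bound is
at most
\[
\Lambda_N(m>\eps)\big(D_\eta(X)+\eta AY\big)+AY\Lambda_N(r>\eta/2,\ u>\eta),
\]
and $\Lambda_N(r>\eta/2,\,u>\eta)\to0$ by (C1) and \eqref{Lcons}. By
\eqref{noatoms}, its expected integral over $[0,T\wedge\sigma_A]$ is
$o(1)\,Y_0$.

Now integrate up to $t\wedge\sigma_A$, use \eqref{activity}, and remove the
stopping by \eqref{doob}. The $\limsup$ of the quantity in the statement is at
most $A^{-1}+C_A\rho$. Let $\lambda\to\infty$, then $\eps\to0$ using (C3), and
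finally $A\to\infty$.
\end{proof}

\subsection{Catastrophes}\label{s:cat}

Suppose that Assumption~\ref{a:L} and (C1)--(C3) hold. By (C1) and
\eqref{Lcons}, we can choose $\eta_N\to0$ so slowly that
$K\eta_N^{d+1}\to\infty$ and that the restriction $\chi_N$ of $\Lambda_N$ to
$\{r>\eta_N,\,u>\eta_N\}$ converges weakly to $\chi$. The masses of these events
tend to infinity uniformly. Consequently $\Lambda_N^\circ=\Lambda_N-\chi_N$
satisfies the hypotheses of Proposition~\ref{p:main}, with characteristics
$(a,b,\nu,0)$.

\begin{proof}[Proof of \eqref{mutant}]
Take $W=W_R$, with $R$ such that $n_\chi$ does not charge the boundary of $W$.
Let $X'$ use the events of $\Lambda_N^\circ$, together with those events of
$\chi_N$ that lie in $W$. The probability measures $\IE[X_s]/Y_0$, for $s\leq t$
and $N\geq1$, form a tight family. So Lemma~\ref{l:couple} and \eqref{window}
show that $\limsup_N\IE\|X_t-X'_t\|_1/Y_0\to0$ as $R\to\infty$. In view of
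\eqref{tail}, it is enough to prove \eqref{mutant} with $X'$ and $\cE_W$ in
place of $X$ and $\cE$.

By \eqref{fubini}, the probability that some event of $\chi_N$ in $W$ has a
parent of type $1$ before time $t$ is at most
$tY_0\int m^{-1}\dd\chi_N=o(1)\,Y_0$. We may therefore replace $X'$ by the
process $X''$ in which each such event just multiplies the state by $1-u\ind_B$.

These events form a Poisson process on $[0,t]\times W$ whose finite intensity
converges weakly to that of $\cE_W$. Couple the two so that, almost surely, for
large $N$ they have the same times $t_1<\dots<t_k$, and the events converge.
Condition on them. Choose continuous functions $\ell_i^\pm$ with values in
$[0,1]$, equal to $1$ outside a compact set, such that $\ell_i$ and, for large
$N$, the $i$th multiplier of $X''$ lie between $\ell_i^-$ and $\ell_i^+$. Define
$V^\pm\phi$ by \eqref{VE}, with $\ell_i^\pm$ in place of $\ell_i$. All the
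functions that occur in this composition are bounded and uniformly continuous.

Apply the Markov property and Proposition~\ref{p:main} at the times
$t_k,\dots,t_1,0$ in turn. The conditional mean of $Y''_s$ is at most $Y_0$, so
each step costs $o(1)\,Y_0$. Hence all limit points of the conditional mean of
$(1-e^{-\la X''_t,\phi\ra})/Y_0$ lie between $j_y(\la\mu,V^-\phi\ra)$ and
$j_y(\la\mu,V^+\phi\ra)$. By Lemma~\ref{l:V},
\[
V^-\phi\leq V_t^{\cE_W}\phi\leq V^+\phi
\leq V^-\phi+\|\phi\|\sum_{i}P_{t_i}(\ell_i^+-\ell_i^-).
\]
We can let $\ell_i^+-\ell_i^-$ tend to zero off the sphere $\partial B_i$.
Moreover $\la\mu,P_{t_i}\ind_{\partial B_i}\ra=0$ almost surely, because centres
have Lebesgue intensity. The conditional mean thus converges to
$j_y(\la\mu,V_t^{\cE_W}\phi\ra)$. It is bounded by $\|\phi\|$, so we may take
expectations.
\end{proof}

\section{Tightness}\label{s:tight}

\begin{propn}\label{p:tight}
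If Assumption~\ref{a:L} and {\rm(C1)--(C3)} hold and $X_0^N$ converges, then
$\{X^N\}$ is tight in $D([0,\infty),\MF)$.
\end{propn}

\begin{proof}
We use Jakubowski's criterion, in the form of \citet[Proposition~3.1]{CDP00}. It
suffices to check three things, for each $T$:
\begin{enumerate}
\item[(i)] $\sup_{t\leq T}Y_t$ is tight;
\item[(ii)] $\sup_{t\leq T}X_t(B_R(0)^c)\to0$ in probability as $R\to\infty$,
uniformly in $N$;
\item[(iii)] $\la X,\phi\ra$ is tight in $D([0,\infty),\IR)$ for every $\phi$ in
a separating class that is closed under addition, which we take to be $\cD$.
\end{enumerate}
The first is \eqref{doob}. For (ii), let $\phi_R(x)=\phi_1(x/R)$, where $\phi_1$
is smooth, takes values in $[0,1]$, vanishes on $B_{1/2}(0)$ and equals $1$ off
$B_1(0)$. By \eqref{Lcons}, $\sup_N\|L_N\phi_R\|\to0$ as $R\to\infty$. The
process $\la X_t,\phi_R\ra+(T-t)\|L_N\phi_R\|Y_t$ is a non-negative
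supermartingale on $[0,T]$, and the maximal inequality gives (ii).

For (iii), Lemma~\ref{l:couple} shows that deleting the events of $\chi_N$
changes $X_t$ by $\cO(tY_0)$ in mean. Also $\|V_t\phi-\phi\|=\cO(t)$ for
$\phi\in\cD$. Proposition~\ref{p:main}, applied to $\phi$ and to $2\phi$, now
gives
\[
\IE\Big[\big(e^{-\la X_t,\phi\ra}-e^{-\la X_0,\phi\ra}\big)^2\Big]
\leq\big(Ct+o(1)\big)Y_0 ,
\]
uniformly in $t\leq1$ and in the initial condition. By the strong Markov
property and optional stopping, the increment of $e^{-\la X,\phi\ra}$ over
$[T_N,T_N+t_N]$ tends to zero in probability whenever $T_N$ are uniformly
bounded stopping times and $t_N\to0$. This is the criterion of \citet{A78} for
tightness of a bounded process. Together with (i), it gives (iii).
\end{proof}

\section{Proofs of Lemmas~\ref{l:b} and~\ref{l:corr}}\label{s:two}

In this section lineages are driven by small events only. We write $n^\eps$,
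$\Lambda^\eps$, $L^\eps$ and $\cG^\eps$ for the corresponding restrictions, and
$u_x=u\ind_B(x)$. A pair of lineages, killed when it coalesces, has the bounded
generator
\begin{multline*}
\mathcal Af(x,y)=\int\Big\{u_x(1-u_y)\big(\overline{f(\cdot,y)}_B-f(x,y)\big)\\
+u_y(1-u_x)\big(\overline{f(x,\cdot)}_B-f(x,y)\big)-u_xu_yf(x,y)\Big\}\,n^\eps(\mathrm de).
\end{multline*}
For each event, the operator in braces is symmetric with respect to Lebesgue
measure.

\subsection{A variational formula}

\begin{proof}[Proof of Lemma~\ref{l:b}]
The separation of the pair is a symmetric Markov jump process killed at rate
$k$. By translation and reflection invariance, its Dirichlet form is
\[
\mathcal Q(f)=2\int u(1-u_0)\int_B(f-\bar f_B)^2\,n^\eps(\mathrm de)+\int kf^2,
\qquad\int kf^2=\int uu_0\int_Bf^2\,n^\eps(\mathrm de).
\]
Let $G_\lambda$ be its resolvent, so that
$h^\lambda(y):=\IE_y[e^{-\lambda\tau}]=G_\lambda k(y)$ and $h=h^1$. The measure
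$Kk(y)\dd y$ is the mixture of the laws of $r(U-U')$ under $m\dd\Lambda^\eps$.
In particular $k$, and hence $h^\lambda$, lies in $L^1\cap L^\infty$.
Integrating the resolvent equation gives $\int h=\int k(1-h)$, so
\begin{equation}\label{bk}
b_N(\eps)=K\int k(1-h)=\int m\,\IE\big[1-h(r(U-U'))\big]\dd\Lambda^\eps .
\end{equation}
Since $h$ is the maximiser in
\begin{equation}\label{max}
\int kh=\max_{f\in L^2}\Big\{2\int kf-\|f\|_2^2-\mathcal Q(f)\Big\},
\end{equation}
we obtain
\begin{equation}\label{variational}
b_N(\eps)=K\min_{f\in L^2}\Big\{\|f\|_2^2+\int_{m\leq\eps}u\int_B
\big[2(1-u_0)(f-\bar f_B)^2+u_0(1-f)^2\big]\,n(\mathrm de)\Big\},
\end{equation}
with the minimum attained at $h$. This shows that $b_N(\eps)$ is monotone in
$\eps$.

Both $\int_Bf^2$ and $\int_B(1-f)^2$ are at least $\int_B(f-\bar f_B)^2$.
Therefore $\mathcal Q(f)$ and the event integral in \eqref{variational} are both
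at least
\begin{equation}\label{free}
\int u\int_B(f-\bar f_B)^2\,n^\eps(\mathrm de)
=\int\big(\|f\|_2^2-\|S_rf\|_2^2\big)\dd\Lambda^\eps
=\frac1{(2\pi)^d}\int\Psi_N^\eps|\hat f|^2 .
\end{equation}
Inserting this in \eqref{max} and using \eqref{bk} proves \eqref{naive}.

For part 2, \eqref{variational} and \eqref{free} give
$(2\pi)^{-d}K\int\Psi_N^\eps|\hat h|^2\leq b_N(\eps)$. We also have
$|\hat h|\leq b_N(\eps)/K$ and $\Psi^\eps_N\geq\Psi_N-\Lambda_N(m>\eps)$.
Splitting Plancherel's integral at $|\theta|=R$, for large $R$ and $N$,
\[
K\|h\|_2^2\leq\frac{|B_R|\,b_N(\eps)^2}{(2\pi)^dK}
+\frac{b_N(\eps)}{\inf_{|\theta|>R}\Psi_N(\theta)-\Lambda_N(m>\eps)} .
\]
Letting $N\to\infty$ and then $R\to\infty$ shows that $\delta_N\to0$. If
$m>\eps'$, the density of $r(U-U')$ is at most $1/|B_r|\leq K/\eps'$. So
$\IE[h(r(U-U'))]\leq\|h\|_2\sqrt{K/\eps'}\to0$, uniformly over such events, and
the last claim follows from \eqref{bk}.
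\end{proof}

\subsection{The perturbed test function}

\begin{proof}[Proof of Lemma~\ref{l:corr}]
Let $Z$ be the point at which the two lineages coalesce, and define
\[
h_f(x,y)=\IE_{x,y}\big[e^{-\lambda\tau}f(Z)\big],\qquad
\Phi_f(X)=\iint h_f(x,y)X(\mathrm dx)X(\mathrm dy).
\]
Then $h_f$ is symmetric, $|h_f(x,y)|\leq\|f\|h(x-y)$, and
\begin{equation}\label{resolvent}
(\lambda-\mathcal A)h_f(x,y)=\int u_xu_y\bar f_B\,n^\eps(\mathrm de).
\end{equation}

\medskip\noindent\emph{Part 1.}
Because $w\leq1$, we have $\|X\|_2^2\leq KY$. Hence
$\|h*X\|\leq\min(Y,\|h\|_2\sqrt{KY})\leq\delta_N(1+Y)$. This gives part 1, and
also, for any two states $X$ and $X'$,
\begin{equation}\label{lip}
|\Phi_f(X')-\Phi_f(X)|\leq\delta_N\|f\|(2+Y+Y')\|X'-X\|_1 .
\end{equation}

\medskip\noindent\emph{Part 2.}
After an event, the density at $x$ is $X'(x)=(1-u_x)X(x)+Ku_xI$. Since $I^2=I$
and $Kp=\bar X_B$,
\begin{multline*}
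\IE_I[X'(x)X'(y)]=(1-u_x)(1-u_y)X(x)X(y)+u_x(1-u_y)\bar X_BX(y)\\
+u_y(1-u_x)X(x)\bar X_B+K^2p\,u_xu_y .
\end{multline*}
Subtracting $X(x)X(y)$ leaves $K^2p\,u_xu_y$ plus the integrand of
$\mathcal A$ applied to $X\otimes X$. Integrate against $h_f$, and use the
symmetry of $\mathcal A$ and \eqref{resolvent}. With $\bar h_{f,B}$ denoting the
average of $h_f$ over $B\times B$, we find
\[
\cG^\eps\Phi_f=\lambda\Phi_f-\int m^2p^2\bar f_B\,n^\eps(\mathrm de)
+\int m^2p\,\bar h_{f,B}\,n^\eps(\mathrm de).
\]
This rearranges to the exact identity
\begin{equation}\label{identity}
Q(f)=\cG^\eps\Phi_f-\lambda\Phi_f+\la X,R_Nf\ra,\qquad
R_Nf(z)=\int m\,\IE^{z,r}\big[f(\xi_0)-e^{-\lambda\tau}f(Z)\big]\dd\Lambda^\eps .
\end{equation}
Under $\IE^{z,r}$, a centre $c$ is chosen uniformly in $B_r(z)$, the two
lineages start from independent uniform points of $B_r(c)$, and $\xi$ is the
first of them.

Now take $f=v^2$, write $\Phi=\Phi_f$, and let $Y\leq A$. Since $v$ is bounded
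below, $(2+Y+Y')F(X')$ is bounded. So \eqref{lip} and
$|\Delta F|\leq\|v\|\,|\Delta Y|$ give $|\Delta H|\leq C'\delta_N|\Delta Y|$. By
\eqref{fubini}, the large events then contribute $\cO(\delta_NY)$ to $\cG H$.
For the small events,
\[
\cG^\eps H=F\cG^\eps\Phi+\Phi\,\cG^\eps F+\int\IE_I[\Delta F\,\Delta\Phi]\,n^\eps(\mathrm de).
\]
Here $\cG^\eps F=-F\la X,L^\eps v\ra+\cO(q)=\cO(q+Y)$, and
$\Phi=\cO(\delta_NY)$. The last term is $\cO(\delta_Nq)$ by \eqref{lip}. Part 2
now follows from \eqref{identity}.

\medskip\noindent\emph{Part 3.}
As in \eqref{bk}, $R_N\ind=b_N^\lambda=K\int k(1-h^\lambda)$. The resolvent
identity and symmetry give $b_N^\lambda-b_N(\eps)=(\lambda-1)K\int hh^\lambda$,
and $0\leq h^\lambda\leq h$. This is the first assertion. Next,
\[
R_Nf(z)-b_N^\lambda f(z)=\int m\,(S_r^2f-f)(z)\dd\Lambda^\eps
-\int m\,\IE^{z,r}\big[e^{-\lambda\tau}(f(Z)-f(z))\big]\dd\Lambda^\eps .
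\]
The first term is $\cO(\eps\|f\|_{C^2})$ by \eqref{Lcons}. The law $\IP^{z,r}$
is invariant under reflection in $z$. So the expectation in the second term is
at most $C\|f\|_{C^2}\IE^{z,r}[e^{-\lambda\tau}\vartheta(Z-z)]$ in modulus,
where $\vartheta(x)=1-e^{-|x|^2}$. In the filtration of the pair, $\xi$ is a
random walk with generator $L^\eps$, and $Z=\xi_\tau$. By Dynkin's formula,
\begin{align*}
\IE^{z,r}\big[e^{-\lambda\tau}\vartheta(Z-z)\big]
&=\IE^{z,r}[\vartheta(\xi_0-z)]
+\IE^{z,r}\int_0^\tau e^{-\lambda s}(L^\eps\vartheta-\lambda\vartheta)(\xi_s-z)\dd s\\
&\leq C(r^2\wedge1)+\lambda^{-1}\|L^\eps\vartheta\|\,\IE^{z,r}[1-e^{-\lambda\tau}].
\end{align*}
Integrating against $m\dd\Lambda^\eps$ and using \eqref{Lcons} gives
$\cO(\eps+b_N^\lambda/\lambda)$.
\end{proof}

\section{Showing convergence}\label{s:conv}

\subsection{Proof of Theorem~\ref{t:crit}: sufficiency}

Assume (C1)--(C3). We proved \eqref{mutant} in Section~\ref{s:cat}. Suppose that
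$X_0^N\to\mu$. By \eqref{mutant}, or by \eqref{doob} if $\mu=0$, the Laplace
functional of $X_t^N$ converges to the one in Definition~\ref{d:limit}. By (i)
and (ii) of Section~\ref{s:tight}, the laws of $X^N_t$ are tight. They therefore
converge to a probability measure $p_t(\mu,\cdot)$ with that Laplace functional.

This holds for every convergent sequence of initial conditions. So the Markov
property and the extended continuous mapping theorem show, by induction on the
number of times, that the finite-dimensional distributions converge to those of
a Markov process with transition function $p_t$. Proposition~\ref{p:tight} shows
that this process has a c\`adl\`ag version and that convergence holds in the
Skorokhod space.\qed

\subsection{Proof of Theorem~\ref{t:class}}

\noindent\emph{Part 1.}
It is enough to show that, for each $A$,
\begin{equation}\label{occupation}
\IE\int_0^{t\wedge\sigma_A}Y_s\dd s=o(1)\,Y_0
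\end{equation}
uniformly in the initial condition. Indeed, since $Y$ is a martingale, the left
side is at least $t\,\IE[Y_t;\,t<\sigma_A]$, and \eqref{doob} then gives
$\IE[Y_t\wedge1]\leq(o(1)+A^{-1})Y_0$. By passing to subsequences, we may assume
that $\Lambda_N(m>1)$ either tends to infinity or is bounded.

Suppose that it tends to infinity. Fix $\eta>0$, let $Y\leq A$, and consider an
event with $m>1$. If $p\leq1/2$, then
$\IE_I[\omega(\Delta Y)]\geq p\,\omega(m/2)\geq mp/4$. If $p>1/2$, then
$X(B)>K|B|/2>1/2$. In that case $|B|<2A/K$, so $2r\leq\eta$ for large $N$. For
each $r$, therefore,
\[
\int\ind_{\{p>1/2\}}\frac{X(B)}{|B|}\dd c\leq2D_\eta(X).
\]
Together with \eqref{fubini}, this gives
$q(X)\geq\frac14\Lambda_N(m>1)\big(Y-2D_\eta(X)\big)$. Now \eqref{occupation}
follows from Lemma~\ref{l:apriori}.

Suppose instead that $\Lambda_N(m>1)$ is bounded, so that $b_N(1)\to\infty$.
Apply Lemma~\ref{l:corr} with $\eps=\lambda=1$ and $v=\ind$. Since
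$\delta_N\leq1$ and $Q(\ind)\leq q$, for $Y\leq A$ we have
\[
e^{-A}b_N(1)Y\leq-\cG H+C(q+Y),\qquad\text{and always}\quad|H|\leq CY .
\]
Integrating and using \eqref{activity}, we see that the left side of
\eqref{occupation} is $\cO(Y_0/b_N(1))$.

\medskip\noindent\emph{Part 2.}
By Lemma~\ref{l:b}(2), $\Lambda_N(m>\eps)$ is bounded for every $\eps>0$. With
\eqref{Lcons}, this shows that the images of $\Lambda_N$ under
$(r,u)\mapsto(r,m)$ are bounded and tight outside each neighbourhood of $(0,0)$.
Choose a subsequence along which they converge to a measure $\nu'$, weakly
outside each neighbourhood of $(0,0)$ whose boundary is $\nu'$-null. Arrange
also that $\Lambda_N$ converges vaguely to some $\chi$, and that $b_N(1/i)$
converges for each integer $i$.

By \eqref{Lcons} and Lemma~\ref{l:b}(2),
$\int(r^2\wedge1+m\wedge1)\dd\nu'<\infty$. Since $m\to\infty$ uniformly on
compact subsets of $(0,\infty)\times(0,1]$, we have $\chi^\sharp\leq\nu'$. In
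particular $\chi$ is finite. Put $\nu=\nu'-\chi^\sharp$ and
$b=\lim_i\lim_Nb_N(1/i)$. Then (C1) and (C2) hold, and so does (C3), by
monotonicity. Finally, the expansion of $1-\hU^2$ at the origin shows that
$\Psi(\theta)=\frac a2|\theta|^2+\int(1-\hU(r\theta)^2)\dd\nu'$, with
$a=\frac2{d+2}\lim_{\eta\to0}\limsup_N\int_{r\leq\eta}r^2\dd\Lambda_N$. The
sufficiency part of Theorem~\ref{t:crit} now applies.

\medskip\noindent\emph{Part 3.}
Choose $\rho_N\in(0,1/N]$ with $\rho_N\,\nu(r\vee m>1/N)\to0$. Let $\nu_N$ be
the image of $\nu|_{\{r\vee m>1/N\}}$ when both coordinates are truncated to lie
in $[\rho_N,N]$, plus
\[
\tfrac12(d+2)aN^2\,\delta_{(1/N,\,1/N^3)}+bN\,\delta_{(1/N,\,1/N)} .
\]
Let $\Lambda_N$ be the image of $\nu_N$ under $(r,m)\mapsto(r,m/(K|B_r|))$, plus
$\chi|_{\{r\wedge u\geq1/N\}}$. Take $K\geq N$ so large that events of the
second kind have $m\geq N$, while those of the first kind have $u\leq1/N$ and
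satisfy $(\int m\dd\Lambda_N)(\int u\dd\Lambda_N)\leq1/N$.

Then $\Psi_N$ converges to the exponent of $(a,b,\nu,\chi)$, and (C1) and (C2)
hold. The right side of \eqref{naive} is at most
$K\|k\|_2^2\leq K\|k\|_1\|k\|\leq1/N$. Hence
$b_N(\eps)\to b+\int_{m\leq\eps}m\dd\nu$, which gives (C3). This also proves
the existence of the process in Definition~\ref{d:limit}.\qed

\subsection{Proof of Theorem~\ref{t:crit}: necessity}

\begin{lemma}\label{l:unique}
If two sets of characteristics have the same exponent and define the same
process, then they have the same $b$, the same $\chi$, and the same restriction
of $\nu$ to $\{m>0\}$.
\end{lemma}

\begin{proof}
We first claim that, for $\phi\in\cD$ and $\mu\in\MF$,
\begin{equation}\label{derivative}
\lim_{t\downarrow0}\frac{e^{\la\mu,\phi\ra}\bE[e^{-\la\mu,V_t^\cE\phi\ra}]-1}t
=-\la\mu,L\phi-\psi(\phi)\ra+\int\big(e^{u\la\mu,\phi\ind_B\ra}-1\big)\,n_\chi(\mathrm de).
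\end{equation}
With $\cE_{W_R}$ in place of $\cE$, and the integral restricted to $W_R$, this
follows by conditioning on the number of events before time $t$. Indeed
$V_s((1-u\ind_B)V_{t-s}\phi)\to(1-u\ind_B)\phi$ off $\partial B$ as
$s\leq t\to0$, and $\mu(\partial B)=0$ for almost every $c$. We then let
$R\to\infty$, using \eqref{tail}.

Take $\phi=\ind$ and $\mu=\mu_1+s\mu_0$, where $\mu_0$ is a fixed Gaussian
measure, and differentiate \eqref{derivative} twice in $s$ at $0$. The process
thus determines $\int e^{u\mu_1(B)}u^2\mu_0(B)^2\,n_\chi(\mathrm de)$ for every
$\mu_1\in\MF$. It therefore determines the image of the finite measure
$u^2\mu_0(B)^2n_\chi$ under the injective map
$e\mapsto(u\ind_B(x))_{x\in\mathbb Q^d}$, and hence it determines $\chi$. The
exponent and $\chi$ determine $L$, so \eqref{derivative} now determines $\psi$
on $\cD$.

For $\phi\in\cD$, the second derivative of $\psi(1+\phi+s)(0)$ in $s$ at $0$ is
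\[
b+\int_{0<m<\infty}me^{-m}\,\IE\big[e^{-mS_r\phi(rU)}\big]\dd\nu .
\]
This is the Laplace functional of a finite measure on $\MF$. That measure has an
atom of size $b$ at the zero measure. The rest of it is carried by uniform
measures of mass $m$ on balls of radius $r$. So $b$ and
$\nu|_{\{0<m<\infty\}}$ are determined.

What is left of $\psi$ is $\int S_r^2\,\nu(\mathrm dr,\{\infty\})$. This
determines the distribution of $r|U+U'|$ under the finite measure
$\nu(\mathrm dr,\{\infty\})$. The characteristic function of $\log|U+U'|$ is
analytic near the real line, so its zeros are isolated. Dividing by it, we
recover $\nu(\mathrm dr,\{\infty\})$ on $r>0$, and the atom at $r=0$ is read off
directly.
\end{proof}

Suppose now that $X^N$ converges to the $(a,b,\nu,\chi)$-process. Started from
$X_0\neq0$, this process is right continuous and so does not vanish
instantaneously. Hence $s_N$ is bounded, by Theorem~\ref{t:class}(1). By the
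proof of Theorem~\ref{t:class}(2), every subsequence has a further subsequence
along which (C1)--(C3) hold for some characteristics with exponent $\Psi$. These
characteristics define the same process. By Lemma~\ref{l:unique}, (C1)--(C3)
hold along that further subsequence for $(a,b,\nu,\chi)$ itself.

Conditions (C1) and (C2) follow for the whole sequence. If (C3) failed then, by
monotonicity in $\eps$, there would be $\eta>0$ and a subsequence $N_i$ along
which either $b_{N_i}(1/i)>b+\eta$, or $b_{N_i}(\eps)<b-\eta$ for one fixed
$\eps$. In either case (C3) would fail along every further subsequence, which is
a contradiction.\qed

\subsection{The corollaries and examples}\label{s:examples}

By \eqref{naive}, (C3) holds with $b=0$ as soon as
\begin{equation}\label{bzero}
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\int_{m\leq\eps}m\dd\Lambda_N=0 .
\end{equation}
We also use
$\int_0^\infty g_m(v)m^{-1-\beta}\dd m=\Gamma(1-\beta)v^{1+\beta}/(\beta(1+\beta))$.

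\begin{proof}[Proof of Corollary~\ref{c:CDE}]
Put $s=\gamma-d$. In terms of the unscaled radius $r\in(J^{-1/\gamma},1)$, the
measure $\Lambda_N$ is $(N/J)|B_1|r^{\beta s-1}\mathrm dr$. The scaled radii are
at most $1/M$, so $\chi=0$ and $\Psi(\theta)=a|\theta|^2/2$, where
$a=\frac2{d+2}\lim\int(r/M)^2\dd\Lambda_N$ has the stated value.

The mass of an event is $m_0r^{-s}$, where $m_0=K|B_1|/(JM^d)$ is of order
$M^{-2/\beta}$. Under $\Lambda_N$ it has density
$(N/J)m_0^\beta|B_1|s^{-1}m^{-1-\beta}$ on $(m_0,\,m_0J^{s/\gamma})$, and the
prefactor tends to $C_2|B_1|^{1+\beta}/s$. Thus \eqref{bzero} holds. Condition
(C2) holds, with the untruncated power law as limit, exactly when
$m_0J^{s/\gamma}\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fixed}]
Here $\Lambda_N$ is $N^2$ times the image of $\Lambda$ under $r\mapsto r/N$, and
$m=u|B_r|/x_N$ in terms of the unscaled radius. Since
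$\int r^2\dd\Lambda<\infty$, we have $N^2\Lambda(r>\eta N)\to0$ for each
$\eta>0$. It follows that $\Psi(\theta)=a|\theta|^2/2$, that $\chi=0$, and that
$x_N=o(N^d)$. Regular variation gives (C2), with $\nu$ carried by $\{r=0\}$ and
$\nu(m>x)=x^{-\beta}$. By Karamata's theorem,
$\int_{m\leq\eps}m\dd\Lambda_N\to\beta\eps^{1-\beta}/(1-\beta)$, which gives
\eqref{bzero}.
\end{proof}

In Example~\ref{ex}(1), the scaled radii have density
$r^{-\alpha-1}\ind_{\{r\geq1/N\}}$ under $\Lambda_N$. Thus $\Psi$ is
$\alpha$-stable, and $m=KN^{-\gamma}u_0|B_1|r^{d-\gamma}$. If $\gamma=0$, then
$\Lambda_N(m>1)\to\infty$ and Theorem~\ref{t:class}(1) applies. If
$0<\gamma<d-\alpha$ and $K=N^\gamma$, then (C1) and (C2) are immediate, and
$\int_{m\leq\eps}m\dd\Lambda_N=\cO(\eps^{1-\alpha/(d-\gamma)})$. In
Example~\ref{ex}(2), the new events have $m\to\infty$ and do not alter
$b_N(\eps)$ for large $N$.

In the fixed radius case of \citet{CDE18}, $\Lambda_N$ is an atom of size
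$Nu|B_r|/J$ at $(r/M,u/J)$, with $N/(JM^2)\to C_1$ and
$KN/(J^2M^d)\to C_2$. Then $m\to0$ and
$\int m\dd\Lambda_N\to C_2u^2|B_r|^2$. The right side of \eqref{naive} is at
most
\[
\frac{CM^2}J\int\frac{\hU(r\theta)^4\dd\theta}{1+M^2(|\theta|^2\wedge1)},
\]
which is of order $M/J$, $(\log M)/J$ or $1/J$ according as $d=1$, $d=2$ or
$d\geq3$. Their sparsity conditions thus give (C3) with $b=C_2u^2|B_r|^2$, and
their Theorem~2.6 follows.

\begin{proof}[Proof of the claims in Remark~\ref{r:L}]
If the limit is critical, then $\psi(s\phi)=o(s)$ as $s\to0$, and
\eqref{cumulant} gives $\IE\la X_t,\phi\ra=\la X_0,P_t\phi\ra$. In particular
$\IE[Y_t^N]=Y_0^N$ converges to $\IE\la X_t,\ind\ra$. At any time $t$ at which
$X_t^N$ converges in law, the variables $Y^N_t$ are therefore uniformly
integrable, and the mean measures converge. Taking $X_0=\delta_0$ shows that the
law of a lineage at time $t$ converges to $P_t(0,\cdot)$. Hence $\Psi_N$
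converges to the exponent of the limit.

For the second claim, let $w$ be the SLFV with $\Lambda=\delta_{(1,u)}$, and set
$w_t^N(x)=w_t(Nx)$ and $K=N^d$. Then $\Psi=0$, $s_N$ is bounded, and
$X_t^N\to Y_t\delta_0$, where $Y_t=\int w_t$. As $t\to0$,
\[
\mathrm{Var}(Y_t)\sim t\,u|B_1|\Big(Y_0-\int(S_1w_0)^2\Big).
\]
The last integral is positive and at most $\|w_0\|Y_0$. It can therefore be
changed while $Y_0$ is held fixed. So the law of the limit is not determined by
its initial state $Y_0\delta_0$.
\end{proof}

\end{document}
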